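\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[bookmarks=true]{hyperref}
\usepackage{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newtheorem*{rems}{Remarks}
\numberwithin{equation}{section}

\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\sym}[1]{\mathfrak{S}_{#1}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\sHom}{\underline{\operatorname{Hom}}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}
\title{A short proof of the periodicity theorem for Lie modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lim and Tan determined the Heller translates and the period of the Lie module $\Lie(pk)$ in characteristic $p$, for $k$ prime to $p$. We give a short proof of their theorem, starting from the Poincar\'e--Birkhoff--Witt and Dynkin--Specht--Wever theorems. It includes a proof of the exact sequence of Erdmann and Schocker on which the original argument depends.
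\end{abstract}

\maketitle

\section{Introduction}

The Heller translates of a module for a finite group record its minimal projective and injective resolutions. When they repeat, the module is called periodic, and one may hope to list them all. Two things are then needed: a model for the module whose translates can be computed, and an invariant which tells these translates apart.

We are concerned with the Lie modules of the symmetric groups, which are the multilinear components of free Lie algebras. Interest in their modular structure comes both from the theory of Lie powers \cite{BS,ES} and from decompositions of tensor algebras and loop suspensions \cite{SW}.

We work over an algebraically closed field $\F$ of characteristic $p>0$, and multiply permutations from right to left. The Lie module of $\sym{n}$ is $\Lie(n)=\F\sym{n}w_n$, where
\[
w_n=(1-d_2)(1-d_3)\dotsm(1-d_n),\qquad d_i=(i,i-1,\dotsc,1).
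\]

For $p\nmid k$, the module $\Lie(pk)$ is periodic by the complexity bound of Erdmann, Lim and Tan \cite{ELT}. Lim and Tan went on to find its Heller translates and its period, and their result was later applied to higher Lie modules in \cite{L}. Our purpose is to give a simpler proof of it.

\begin{thm}[{\cite[Theorem 1.1]{LT}}]\label{T:main}
Suppose that $k\geq 1$ is prime to $p$, and write $\F$ also for the trivial $\F\sym{p}$-module.
\begin{enumerate}
\item[(i)] For every integer $i$,
\begin{align*}
\Omega^i(\Lie(pk))&\cong\Omega^{i+1}\left(\Ind_{\sym{p}\times\sym{k}}^{\sym{pk}}(\F\boxtimes\Lie(k))\right)\\
&\cong\Omega^0\left(\Ind_{\sym{p}\times\sym{k}}^{\sym{pk}}(\Omega^{i+1}(\F)\boxtimes\Lie(k))\right).
\end{align*}
\item[(ii)] Both $\Lie(pk)$ and the $\F\sym{p}$-module $\F$ have period $2p-2$ if $p$ is odd, and period $1$ if $p=2$.
\end{enumerate}
\end{thm}

Here $\sym{p}\times\sym{k}$ is embedded in $\sym{pk}$ through its action on the cells of a $p\times k$ array (see subsection \ref{SS:sym}).

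The proof in \cite{LT} has three stages. The first is an exact sequence of Erdmann and Schocker \cite[Theorem 10]{ES} relating $\Lie(pk)$ to the $p$th symmetrization of $\Lie(k)$. It is obtained from the radical, the lifted idempotents and the multiplication rules of the modular descent algebra. The second compares the symmetrization with the induced module in Theorem \ref{T:main}, using Klyachko's description of $\Lie(k)$, Brauer quotients, the Green correspondence and the normaliser calculations of \cite[\S5]{ES}. The third finds the period by an analysis of the double cosets in a Mackey decomposition.

We keep this outline, but replace each stage by a short direct argument which uses none of those tools. The exact sequence is read off from one generalised eigenspace of a single operator on $\F\sym{pk}$ (Proposition \ref{P:sequence}). The two modules in the second stage are the images of two idempotents whose difference visibly factors through a free module (Proposition \ref{P:compare}). The period is detected by stable homomorphisms into one permutation module (Proposition \ref{P:test}). Besides elementary facts about group algebras, we assume only the classical facts on free Lie algebras stated in subsection \ref{SS:lie}. The earlier ideas behind the first two propositions are credited in the remarks which follow their proofs.

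Section \ref{S:prelim} fixes notation and treats the trivial $\F\sym{p}$-module. Parts (i) and (ii) of Theorem \ref{T:main} are proved in Sections \ref{S:Heller} and \ref{S:period} respectively.

\section{Preliminaries}\label{S:prelim}

Everything in this section is standard. From now on $k\geq1$ is prime to $p$, and $n=pk$.

\subsection{Periodic modules}\label{SS:periodic}

Let $G$ be a finite group and let $M,N$ be finite-dimensional left $\F G$-modules. We write $\sHom_G(M,N)$ for the quotient of $\Hom_G(M,N)$ by the maps which factor through a projective module. These are the morphisms of the stable category (see \cite{Ca}), in which isomorphism will be denoted by $\simeq$. The Heller translates $\Omega^i(M)$ have no non-zero projective summands, $\Omega^0(M)$ is the non-projective part of $M$, and $M\simeq N$ if and only if $\Omega^0(M)\cong\Omega^0(N)$.

An exact sequence $0\to N\to P\to M\to0$ with $P$ projective gives $N\simeq\Omega(M)$ and $M\simeq\Omega^{-1}(N)$. Hence an exact functor between module categories of finite groups which preserves projectives commutes, up to $\simeq$, with every $\Omega^i$.

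As in \cite{LT}, a non-projective module $M$ is \emph{periodic} if the subgroup $\{m\in\Z:\Omega^m(M)\simeq M\}$ of $\Z$ is non-zero, and the positive generator of this subgroup is its \emph{period}. The modules $M$ and $\Omega(M)$ determine the same subgroup.

\subsection{Symmetric groups}\label{SS:sym}

Write the numbers $1,\dotsc,n$ row by row in an array with $p$ rows and $k$ columns. We regard $\sym{p}$ as the subgroup of $\sym{n}$ which permutes the rows, and $\sym{k}^p$ as the subgroup whose $r$th factor acts within the $r$th row. Conjugation by $\sym{p}$ permutes the coordinates of $\sym{k}^p$. We identify $\sym{k}$ with the diagonal of $\sym{k}^p$, so that $\sym{k}$ permutes the columns and commutes with $\sym{p}$. This defines the subgroup $\sym{p}\times\sym{k}$. The embedding used in \cite{LT} comes from numbering the array column by column. It is conjugate to ours, and so gives isomorphic induced modules.

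An element of order $p$ in $\sym{p}$ is a $p$-cycle, and so fixes only constant $p$-tuples. Thus, for any set $A$,
\begin{equation}\label{E:stab}
\text{a non-constant tuple in $A^p$ has a stabiliser in $\sym{p}$ of order prime to $p$.}
\end{equation}

\subsection{Free Lie algebras}\label{SS:lie}

We refer to \cite[Chapters 0 and 1]{R} for this material. Let $T$ be the free associative $\F$-algebra on $x_1,\dotsc,x_n$, let $L\subseteq T$ be the Lie algebra generated by these letters, and let $T_d$ and $L_d$ be their components of degree $d$. The group $\sym{n}$ acts on $T$ on the left by permuting the generators. The group $\sym{d}$ acts on $T_d$ on the right by $(a_1\dotsm a_d)g=a_{g(1)}\dotsm a_{g(d)}$, where the $a_i$ are letters. We have $(a_1\dotsm a_d)w_d=[\dotso[[a_1,a_2],a_3],\dotsc,a_d]$, so that $L_d=T_dw_d$.

The Dynkin--Specht--Wever theorem says that $w_d^2=dw_d$ in $\Z\sym{d}$. Therefore
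\begin{equation}\label{E:e}
e=k^{-1}w_k=\sum_{g\in\sym{k}}c_g\,g
\end{equation}
is a non-zero idempotent whose coefficients $c_g$ lie in the prime field. In particular $\Lie(k)=\F\sym{k}e$ is projective.

By the \emph{multilinear part} of a multigraded space we mean its component of degree one in every $x_i$. We identify the multilinear part of $T$ with $\F\sym{n}$, as a bimodule, by $x_{\sigma(1)}\dotsm x_{\sigma(n)}\leftrightarrow\sigma$. For a partition $\lambda=(\lambda_1,\dotsc,\lambda_r)$ of $n$, let $\Lie_\lambda$ be the multilinear part of the subspace $L_{\lambda_1}\dotsm L_{\lambda_r}$ of the symmetric algebra $S(L)$. Then $\Lie_{(n)}=\Lie(n)$, while $\Lie_{(k^p)}$ is the $p$th symmetrization of $\Lie(k)$, written $S^p(\Lie(k))$ in \cite{LT}.

Let $T^{(r)}$ be the span of the products of at most $r$ elements of $L$. Since $T$ is the enveloping algebra of $L$, the Poincar\'e--Birkhoff--Witt theorem says that multiplication induces isomorphisms $S^r(L)\cong T^{(r)}/T^{(r-1)}$. These respect multidegrees and the left action of $\sym{n}$. On taking multilinear parts we get a chain of submodules $0=U_0\subseteq U_1\subseteq\dotsb\subseteq U_n=\F\sym{n}$ with
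\begin{equation}\label{E:PBW}
U_r/U_{r-1}\cong\bigoplus_{\lambda}\Lie_\lambda,
\end{equation}
where $\lambda$ runs over the partitions of $n$ with $r$ parts.

\subsection{The trivial module}

We need only a small part of the well-known resolution of the trivial $\F\sym{p}$-module, and include the proof.

\begin{lem}\label{L:trivial}
The trivial $\F\sym{p}$-module has the following properties.
\begin{enumerate}
\item[(i)] $\Omega^{p-1}(\F)\simeq\sgn$ and $\Omega^{2p-2}(\F)\simeq\F$. In particular, $\Omega(\F)\simeq\F$ if $p=2$.
\item[(ii)] If $p$ is odd and $1\leq m\leq p-1$, then $\sHom_{\sym{p}}(\Omega^m(\F),\F)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $V$ be the natural permutation module of $\sym{p}$. The augmented chain complex of the simplex with $p$ vertices is an exact sequence
\[
0\to\Lambda^pV\to\Lambda^{p-1}V\to\dotsb\to\Lambda^1V\to\F\to0 .
\]
For $0<j<p$, the module $\Lambda^jV$ is induced from the $p'$-subgroup $\sym{j}\times\sym{p-j}$, and so is projective. Hence $\Omega^m(\F)$ is stably isomorphic to the image of $\Lambda^{m+1}V$ in $\Lambda^mV$ for $0\leq m\leq p-1$. For $m=p-1$ this image is $\sgn$, and tensoring with $\sgn$ gives $\Omega^{p-1}(\sgn)\simeq\F$. This proves (i). If $m\geq1$, each standard basis vector of $\Lambda^{m+1}V$ is negated by a transposition. So for odd $p$ no quotient of $\Lambda^{m+1}V$ has a non-zero homomorphism to $\F$, which proves (ii).
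\end{proof}

\section{Heller translates of $\Lie(pk)$}\label{S:Heller}

For an $\F\sym{p}$-module $X$, put
\[
\Phi(X)=\Ind_{\sym{p}\times\sym{k}}^{\sym{n}}(X\boxtimes\Lie(k)).
\]
The functor $\Phi$ is exact, and it preserves projectives because $\Lie(k)$ is projective. Thus
\begin{equation}\label{E:Phi}
\Omega^i(\Phi(X))\simeq\Phi(\Omega^i(X))\qquad(i\in\Z).
\end{equation}
We shall show that $\Lie(n)\simeq\Omega(\Lie_{(k^p)})$ and that $\Lie_{(k^p)}\simeq\Phi(\F)$. For the first of these we have to separate $(n)$ and $(k^p)$ from the other partitions in \eqref{E:PBW}, which is done by the polynomials
\[
f_\lambda(t)=\prod_i(1+t^{\lambda_i})\in\F[t].
\]

\begin{lem}\label{L:poly}
A partition $\lambda$ of $n$ satisfies $f_\lambda=f_{(n)}$ if and only if $\lambda=(n)$ or $\lambda=(k^p)$.
\end{lem}

\begin{proof}
Since $(1+t^a)^p=1+t^{pa}$, merging $p$ equal parts into one does not change $f_\lambda$. In particular $f_{(k^p)}=f_{(n)}$. Conversely, suppose that $f_\lambda=1+t^n$, and merge parts until all multiplicities are less than $p$. If the smallest part is now $a$, with multiplicity $m$, then the coefficient of $t^a$ in $f_\lambda$ is $m\neq0$. So $a=n$, and we have arrived at $(n)$. The only partition which yields $(n)$ in one merge is $(k^p)$, and this is not itself the result of a merge, as $p\nmid k$.
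\end{proof}

\begin{prop}[{Erdmann--Schocker \cite[Theorem 10]{ES}}]\label{P:sequence}
There is a direct summand $P$ of $\F\sym{n}$ which fits into an exact sequence
\[
0\to\Lie(n)\to P\to\Lie_{(k^p)}\to0 .
\]
\end{prop}

\begin{proof}
As $\F$ is infinite, Lemma \ref{L:poly} allows us to choose $q\in\F$ such that $f_\lambda(q)\neq1+q^n$ for all partitions $\lambda$ of $n$ other than $(n)$ and $(k^p)$. Let $\delta\colon T\to T\otimes T$ be the algebra homomorphism with $\delta(x_i)=qx_i\otimes1+1\otimes x_i$. Since $T\otimes1$ commutes with $1\otimes T$, induction on $d$ gives
\[
\delta(u)=q^du\otimes1+1\otimes u\qquad(u\in L_d).
\]
Let $\theta\colon T\to T$ be $\delta$ followed by multiplication. It preserves multidegrees and commutes with permutations of the generators, so it restricts to an endomorphism of the left module $\F\sym{n}$. If $u_i\in L_{\lambda_i}$ for $1\leq i\leq r$, then
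\[
\theta(u_1\dotsm u_r)=\sum_{I\subseteq\{1,\dotsc,r\}}\Big(\prod_{i\in I}q^{\lambda_i}u_i\Big)\Big(\prod_{i\notin I}u_i\Big)\equiv f_\lambda(q)\,u_1\dotsm u_r\pmod{T^{(r-1)}}.
\]
Here the products are taken in increasing order of $i$, and the congruence holds because the $r$ factors may be reordered modulo $T^{(r-1)}$. Thus $\theta$ preserves each $U_r$ and acts on the summand $\Lie_\lambda$ of \eqref{E:PBW} as the scalar $f_\lambda(q)$.

Let $P$ be the generalised eigenspace of $\theta$ on $\F\sym{n}$ for the eigenvalue $1+q^n$. It is a direct summand of the module $\F\sym{n}$. Taking a generalised eigenspace is exact, so $(P\cap U_r)/(P\cap U_{r-1})$ is isomorphic to the sum of those $\Lie_\lambda$ in \eqref{E:PBW} with $f_\lambda(q)=1+q^n$. This sum is $\Lie(n)$ for $r=1$, is $\Lie_{(k^p)}$ for $r=p$, and is zero otherwise.
\end{proof}

\begin{rem}
Over the real numbers, with $q>0$, the operator $\theta$ is a multiple of an inverse biased riffle shuffle. Its eigenvalues are known from the work of Bidigare, Hanlon and Rockmore \cite{BHR}, and the use of the Poincar\'e--Birkhoff--Witt theorem to find such eigenvalues appears in \cite{DPR,P}. In characteristic $p$, Bryant and Schocker \cite{BS} combine that theorem with descent algebra idempotents, and convolution operators are used to split tensor algebras in \cite{SW,LLW}. The operator $\theta$ comes from the descent algebra, and the projection onto $P$ plays the role of the idempotent in \cite{ES}. The saving is that, with a single operator, one needs to know nothing about the structure of that algebra.
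\end{rem}

\begin{prop}[{compare \cite[Proposition 3.3]{LT}}]\label{P:compare}
We have $\Lie_{(k^p)}\simeq\Phi(\F)$.
\end{prop}

\begin{proof}
In the notation of \eqref{E:e}, consider the two idempotents
\[
e^{\otimes p}=\sum_{g_1,\dotsc,g_p}c_{g_1}\dotsm c_{g_p}\,(g_1,\dotsc,g_p)\qquad\text{and}\qquad e=\sum_gc_g\,(g,\dotsc,g)
\]
of $\F[\sym{k}^p]$. Both commute with $\sym{p}$, so they define idempotent endomorphisms
\[
\alpha(x\otimes1)=xe^{\otimes p}\otimes1\qquad\text{and}\qquad\beta(x\otimes1)=xe\otimes1
\]
of the $\F\sym{n}$-module $R=\F\sym{n}\otimes_{\F\sym{p}}\F$.

Cutting a word of length $n$ into $p$ consecutive words of length $k$ identifies $R$ with the multilinear part of $S^p(T_k)$. In these terms $\alpha$ is induced by the projection $u\mapsto ue$ of $T_k$ onto $L_k$, so $\alpha(R)\cong\Lie_{(k^p)}$. On the other hand, $R\cong\Ind_{\sym{p}\times\sym{k}}^{\sym{n}}(\F\boxtimes\F\sym{k})$ by transitivity of induction. In these terms $\beta$ is induced by right multiplication by $e$ on $\F\sym{k}$, so $\beta(R)\cong\Phi(\F)$.

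Since $c_g^p=c_g$, the constant tuples cancel in $e^{\otimes p}-e$. This difference is therefore a linear combination of sums of $\sym{p}$-orbits of non-constant tuples. By \eqref{E:stab} we can divide by the orders of their stabilisers, and so
\[
e^{\otimes p}-e=\sum_{\pi\in\sym{p}}\pi y\pi^{-1}\qquad\text{for some }y\in\F[\sym{k}^p].
\]
Hence $\alpha-\beta$ is the composite of the homomorphisms
\[
R\to\F\sym{n},\quad x\otimes1\mapsto\sum_{\pi\in\sym{p}}x\pi,\qquad\text{and}\qquad\F\sym{n}\to R,\quad x\mapsto xy\otimes1 .
\]
In the stable category we thus have $\alpha=\beta$, whence $\alpha\beta\alpha=\alpha$ and $\beta\alpha\beta=\beta$. So the restrictions $\beta\colon\alpha(R)\to\beta(R)$ and $\alpha\colon\beta(R)\to\alpha(R)$ are mutually inverse there.
\end{proof}

\begin{rem}
Discarding non-constant tuples and descending to the prime field is also the idea behind the calculation of a Brauer quotient in \cite[Lemma 15]{ES}. Applied to idempotents instead of modules, it gives the stable isomorphism directly over $\sym{n}$, with no passage to a normaliser and back.
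\end{rem}

\begin{proof}[Proof of Theorem \ref{T:main}(i)]
Propositions \ref{P:sequence} and \ref{P:compare} give $\Lie(n)\simeq\Omega(\Phi(\F))$. By \eqref{E:Phi},
\[
\Omega^i(\Lie(n))\simeq\Omega^{i+1}(\Phi(\F))\simeq\Phi(\Omega^{i+1}(\F))
\]
for all $i\in\Z$. Taking non-projective parts gives the result.
\end{proof}

\section{The period of $\Lie(pk)$}\label{S:period}

It remains to show that $\Phi$ does not shorten the period of $\F$. Let $Y$ be the permutation module of $\sym{n}$ on the set of all maps $\{1,\dotsc,n\}\to\{1,\dotsc,k\}$. We view these maps as $p\times k$ arrays with entries in $\{1,\dotsc,k\}$.

\begin{prop}\label{P:test}
There is an integer $d\geq1$ such that, for every $\F\sym{p}$-module $X$,
\[
\sHom_{\sym{n}}(\Phi(X),Y)\cong\sHom_{\sym{p}}(X,\F)^{\oplus d}.
\]
\end{prop}

\begin{proof}
For an $\F\sym{n}$-module $Z$ we have $\Hom_{\sym{k}}(\Lie(k),Z)\cong eZ$, so Frobenius reciprocity gives a natural isomorphism
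\[
\Hom_{\sym{n}}(\Phi(X),Z)\cong\Hom_{\sym{p}}(X,eZ).
\]
As $eZ$ is a direct summand of the restriction of $Z$ to $\sym{p}$, the functor $Z\mapsto eZ$ preserves projectives. So does $\Phi$. By naturality, a map on one side factors through a projective if and only if the corresponding map on the other side does, and the isomorphism passes to $\sHom$.

As an $\F(\sym{p}\times\sym{k})$-module, $Y=Y_0\oplus Y_1$, where $Y_0$ is spanned by the arrays whose $p$ rows are all equal and $Y_1$ by the other arrays. By \eqref{E:stab}, $Y_1$ is projective over $\F\sym{p}$, and hence so is its summand $eY_1$. Since $\sym{p}$ acts trivially on $Y_0$, we get $eY\simeq\F^{\oplus d}$ with $d=\dim eY_0$. Finally, the array with every row equal to $(1,2,\dotsc,k)$ generates a regular $\F\sym{k}$-submodule of $Y_0$, so $d\geq1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}(ii)]
Since $\Lie(n)\simeq\Omega(\Phi(\F))$, we may work with $N=\Phi(\F)$ in place of $\Lie(n)$. The trivial $\F\sym{p}$-module is not projective, so $\sHom_{\sym{p}}(\F,\F)\neq0$. By Proposition \ref{P:test},
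\[
\sHom_{\sym{n}}(N,Y)\neq0,
\]
and in particular $N$ is not projective. By \eqref{E:Phi} and Lemma \ref{L:trivial}(i), $N$ is periodic, its period $m$ divides $2p-2$, and $m=1$ if $p=2$.

Suppose that $p$ is odd and $m\neq2p-2$. Then $1\leq m\leq p-1$. As $N\simeq\Omega^m(N)\simeq\Phi(\Omega^m(\F))$, Proposition \ref{P:test} and Lemma \ref{L:trivial}(ii) give
\[
\sHom_{\sym{n}}(N,Y)\cong\sHom_{\sym{p}}(\Omega^m(\F),\F)^{\oplus d}=0,
\]
a contradiction. So $N$ has the stated period. The assertion about the trivial module is the case $k=1$, in which $N=\F$.
\end{proof}

Two comments on the scope of the argument may be useful.

\begin{rems}\hfill
\begin{enumerate}
\item The proof works over any infinite field of characteristic $p$. The hypothesis $p\nmid k$ is needed only to define $e$ and in the last sentence of the proof of Lemma \ref{L:poly}.
\item Beyond their main theorem, Lim and Tan describe the indecomposable summands of $\Omega^i(\Lie(pk))$ with their vertices and sources \cite[Theorem 3.5 and Corollary 3.6]{LT}. That refinement uses in addition the correspondence of summands in \cite[Theorem 2]{ES}, which we have neither used nor reproved.
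\end{enumerate}
\end{rems}

\end{document}
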